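\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mF}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\gb}{\bar g}
\newcommand{\gbs}{\bar g_\ast}
\newcommand{\tn}[2]{|||#1|||_{#2}}
\newcommand{\step}[1]{\medskip\noindent{\bf\boldmath #1:}}

\begin{document}

\title[A Short Construction of a Complete RG Trajectory]
{A Short Construction of the Complete Renormalization Group
Trajectory Between Two Fixed Points}
\author{Claude}
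\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdesselam constructed a two-sided orbit of the exact renormalization
group of the $(\Phi^4)_{3,\ep}$ model which runs from the Gaussian fixed
point to the infrared fixed point of Brydges, Mitter and Scoppola.
Starting from the same estimates on a single step, we give a short proof
of his theorem. One polynomial identity replaces the quantitative study
of the approximate trajectory, and no stable manifold theorem is needed.
The argument also removes the requirement that the coupling at unit
scale be less than half of its approximate fixed point value.
\end{abstract}

\maketitle

\section{Introduction}

Wilson's renormalization group (RG) turns questions about quantum field
theories into questions about a dynamical system~\cite{WK}. The scale
invariant theories are its fixed points, and a theory without cutoffs
corresponds to an orbit defined for all positive and negative times.

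Most of what has been proved about this system is {\em local}. A
nontrivial fixed point and its stable manifold were obtained for
hierarchical models by Bleher and Sinai~\cite{BS}, and for Euclidean
models by Brydges, Dimock and Hurd~\cite{BDH} and by Brydges, Mitter and
Scoppola~\cite{BMS}. An orbit joining two fixed points is a {\em global}
object, since the local analysis at neither end covers all of it.
Gaw\c{e}dzki and Kupiainen controlled such an orbit in a Fermionic
model~\cite{GK}. Abdesselam did so in a Bosonic one~\cite{A}, and his
theorem is the subject of this article.

The model is the Gaussian measure on $\RR^3$ with covariance
$(-\Delta)^{-\frac{3+\ep}{4}}$, for small $\ep>0$, perturbed by the
potential
\[
V(\phi)=\int d^3x\,\{g:\!\phi(x)^4\!:+\,\mu:\!\phi(x)^2\!:\}\ .
\]
In the formalism of~\cite{BY,BMS}, an effective theory at unit cutoff is
a triple $(g,\mu,R)$, where the infinite dimensional variable $R$
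collects the irrelevant terms. One RG step with scale ratio $L$ is a map
\begin{equation}\label{T}
T(g,\mu,R)=\bigl(f(g)+\xi_g,\ \ \lambda\mu+\xi_\mu,\ \
\cL^{(g,\mu)}R+\xi_R\bigr)\ .
\end{equation}
Here $\cL^{(g,\mu)}$ is a linear operator, the $\xi$'s are small
functions of $(g,\mu,R)$, and
\[
f(g)=L^\ep g-bg^2\ ,\qquad b=L^{2\ep}a(L,\ep)\ ,\qquad
\lambda=L^{\frac{3+\ep}{2}}\ .
\]
As $\ep\to0$, the coefficient $a(L,\ep)$ tends to a positive numerical
multiple of $\log L$. The nonzero fixed point $\gbs=(L^\ep-1)/b$ of $f$
is therefore of order $\ep$.

The precise form of the following statement is given in
Theorem~\ref{main} and Corollary~\ref{orbit}.

\medskip
\noindent{\bf Main result}

{\it Fix $\Omega<1$ and let $\ep>0$ be small enough. For every
$\omega_0\in\,]0,\Omega]$ the map $T$ has a locally unique orbit
$(g_n,\mu_n,R_n)_{n\in\ZZ}$ with $g_0=\omega_0\gbs$ which tends to the
Gaussian fixed point $(0,0,0)$ as $n\to-\infty$, and to the BMS fixed
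point as $n\to+\infty$.}

\medskip
For $\omega_0<\frac12$ this is~\cite[Theorem 8.3 and Corollary 8.4]{A};
the later account~\cite{A2} has the same restriction. We recover every
assertion of those two statements, with a threshold for $\ep$ which is
uniform in $\omega_0\le\Omega$.

We keep the framework of~\cite{A}. The orbit is the fixed point of a map
on a weighted space of sequences, and the norms are calibrated by an
orbit $(\gb_n)$ of $f$. The contraction property is deduced from
analyticity. The use of sequence spaces goes back to Irwin~\cite{I}, and
it entered the RG literature in~\cite{BDH}. For related constructions of
one-sided trajectories, see~\cite{BMS,MS,BBS}.

The obstacle is the $g$ direction. The multiplier $f'(\gb_n)$ passes
from above $1$ to below $1$ along the orbit, while staying within
$O(\ep)$ of $1$. In~\cite[Section 7]{A} the linearized flow is
controlled through six lemmas. They give upper and lower exponential
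bounds on $\gb_n$, bounds on infinite products of the multipliers and on
four weighted sums, and the asymptotics of all these as $\ep\to0$. The
condition $\omega_0<\frac12$ arises there. Our observation is that the
polynomial $x(x-\gb_0)$ is a barrier for the linearized flow in both
time directions at once (Lemma~\ref{barrier}). Comparison with a barrier
is a classical device. With this one, no rate of convergence for $\gb_n$
is needed, no product has to be estimated in terms of $\ep$, and what
remains is two geometric series.

The second simplification concerns the infrared limit, for
which~\cite{A} appeals to the stable manifold theory
of~\cite[Section 6]{BMS}. We note instead, in the spirit of Irwin's
method, that the map on sequences preserves convergence at $+\infty$.
This yields the limit, and with it the existence and local uniqueness of
the infrared fixed point.

The one result we import is the set of BMS estimates on a single step,
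stated as Theorem~\ref{step}. These are what make $T$ a well defined
map, and they are an imported result in~\cite{A} as well. We neither
reprove nor simplify them. Everything which involves more than one RG
step is proved below. Apart from that input we quote only definitions,
and the location of the BMS fixed point in order to recognize our limit
as that point.

\section{The general setting and the norms}

A {\em polymer} $X$ is a connected finite union of closed unit cubes
$\Delta$ of the lattice $\ZZ^3$, and $|X|$ is its volume. A field $\phi$
on $X$ is a real function of class $W^{4,2}$ in each cube, with $C^2$
matching between cubes. An {\em activity} $R$ assigns to each $X$ a
$C^9$ functional $R(X,\cdot)$ of the field, with values in $\KK=\RR$ or
$\CC$. It is required to be even in $\phi$, and invariant under lattice
translations and coordinate reflections. Differentials are measured
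against test functions in the $C^2(X)$ norm. Put
\[
\|R(X,\phi)\|_h=\sum_{k=0}^{9}\frac{h^k}{k!}\|D^kR(X,\phi)\|\ ,\qquad
G(X,\phi)=\exp\Bigl(\kappa\!\!\sum_{\substack{\Delta\subset X\\
1\le|\nu|\le4}}\!\!\|\partial^\nu\phi\|_{L^2(\Delta)}^2\Bigr)\ .
\]
For a {\em calibrator} $x>0$, the norm $\tn{R}{x}$ is the larger of the
two numbers
\[
\sup_\Delta\sum_{X\supset\Delta}L^{5|X|}\|R(X,0)\|_{h_\ast}\ ,\qquad
x^2\sup_\Delta\sum_{X\supset\Delta}L^{5|X|}
\sup_\phi\frac{\|R(X,\phi)\|_{cx^{-1/4}}}{G(X,\phi)}\ ,
\]
where $h_\ast=L^{\frac{3+\ep}{4}}$ and $\kappa,c>0$ are constants. The
activities of finite norm form the Banach space
of~\cite[Section 3]{A}, which we call $\cB^\KK$.

The calibrator enters only through the weights $x^{2-k/4}$, $0\le k\le9$,
whose exponents lie in $[-\frac14,2]$. Hence
\begin{equation}\label{norms}
(x/y)^{\frac14}\,\tn{R}{x}\le\tn{R}{y}\le(y/x)^2\,\tn{R}{x}
\qquad\text{for }0<x\le y\ .
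\end{equation}
In particular the space and its topology do not depend on $x$. Neither
do the maps $\xi$ and $\cL$, whose formulae are given
in~\cite[Section 4]{A} and will not be needed.

\section{The dynamical system on sequences}

Write $\theta=L^\ep-1=b\gbs$, so that
\begin{equation}\label{f}
f(x)=x+bx(\gbs-x)\ ,\qquad f'(x)=1+b(\gbs-2x)\ .
\end{equation}
From now on $\ep$ is so small that $L^{2\ep}\le\frac32$ and $\gbs\le1$.
Then $f'\ge1-\theta>0$ on $[0,\gbs]$, and $f$ is an increasing bijection
of this interval with $x<f(x)\le L^\ep x$ in its interior. Given
$\omega_0\in\,]0,1[$, the {\em approximate sequence}
$\gb_n=f^n(\omega_0\gbs)$, $n\in\ZZ$, thus increases from $0$ to $\gbs$.
Using (\ref{norms}) we get
\begin{equation}\label{slow}
\gb_{n+1}^2\le\tfrac32\,\gb_n^2\ ,\qquad
\tn{R}{\gb_{n+1}}\le\tfrac32\,\tn{R}{\gb_n}\ .
\end{equation}

Let $\cE^\KK$ be the Banach space of sequences
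$s=(d_n,\mu_n,R_n)_{n\in\ZZ}$ in $\KK\times\KK\times\cB^\KK$ such that
$d_0=0$ and
\[
\|s\|=\sup_{n\in\ZZ}\max\left\{\frac{|d_n|}{\gb_n^{\,e_n}},\
\frac{|\mu_n|}{\gb_n^{11/6}},\
\frac{\tn{R_n}{\gb_n}}{\gb_n^{41/16}}\right\}<\infty\ ,
\]
where $e_n=1$ for $n\le0$ and $e_n=\frac32$ for $n>0$. We write
$B_\KK(\beta)$ and $\bar B_\KK(\beta)$ for its open and closed balls of
radius $\beta$ about $0$. To $s$ we attach
\[
P_n=(\gb_n+d_n,\mu_n,R_n)\ ,\qquad
\cL_n=\cL^{(\gb_n+d_n,\mu_n)}\ ,\qquad
\sigma_n=-bd_n^2+\xi_g(P_n)\ .
\]

\begin{definition}
The sequence $\mF(s)=(\hat d_n,\hat\mu_n,\hat R_n)_{n\in\ZZ}$ is given by
\begin{align}
\hat d_0&=0\ ,\qquad \hat d_{n+1}=f'(\gb_n)\hat d_n+\sigma_n
\quad(n\in\ZZ)\ ,\label{md}\\
\hat\mu_n&=-\sum_{k\ge0}\lambda^{-k-1}\xi_\mu(P_{n+k})\ ,\label{mmu}\\
\hat R_n&=\sum_{k\ge1}\cL_{n-1}\cdots\cL_{n-k+1}\,\xi_R(P_{n-k})\ .
\label{mR}
\end{align}
\end{definition}

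The $k$-th term of (\ref{mR}) contains $k-1$ operators. Solving
(\ref{md}) in both directions from $n=0$ shows that $\mF$ is the map
of~\cite[Definition 5.1]{A}. The space $\cE^\KK$ is also the one used
for the main theorem there.

\section{The BMS estimates for one RG step}

For $x>0$ let $D(x)$ be the open set of
$(g,\mu,R)\in\CC\times\CC\times\cB^\CC$ with
\[
|g-x|<\tfrac12x\ ,\qquad|\mu|<x^{11/6}\ ,\qquad\tn{R}{x}<x^{41/16}\ .
\]

\begin{theorem}\label{step}
There are $\kappa,c>0$ such that, for every large enough integer $L$,
there exist $B,\ep_0>0$ for which the following holds whenever
$0<\ep\le\ep_0$ and $0<x\le\gbs$.
\begin{enumerate}
\item The maps $\xi_g,\xi_\mu,\xi_R$ and
$(g,\mu,R)\mapsto\cL^{(g,\mu)}R$ are analytic on $D(x)$, and real at
real points. The last one is linear in $R$, and is defined and analytic
without restriction on $R\in\cB^\CC$.
\item On $D(x)$ one has
\[
|\xi_g|\le Bx^{41/16}\ ,\qquad|\xi_\mu|\le Bx^2\ ,\qquad
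\tn{\xi_R}{x}\le Bx^{11/4}\ ,
\]
and $\cL^{(g,\mu)}$ has operator norm at most $\frac13$ for
$\tn{\cdot}{x}$.
\end{enumerate}
\end{theorem}

These estimates are proved in~\cite[Section 5]{BMS} for $x$ of order
$\ep$. The version allowing smaller calibrators is recorded
as~\cite[Theorem 6.1]{A}, with the changes to be made in the BMS proof.
We have inserted the parameter values used in~\cite[Section 8]{A}, among
them $\delta=\frac16$ and $\eta=\frac3{16}$, and $B$ is the largest of
the three constants bounding the $\xi$'s. We fix $\kappa,c,L,B$ for the
rest of the article, and take $\ep\le\ep_0$.

\section{An elementary estimate on the approximate sequence}

\begin{lemma}\label{barrier}
{\bf The barrier}

Let $(y_p)$ and $(\tau_p)$ be complex sequences with $y_0=0$ and
$y_{p+1}=f'(\gb_p)y_p+\tau_p$. Fix $n\in\ZZ$ and $M\ge0$, and suppose
that $|\tau_p|\le Mb\gb_p^2$ for $\min(n,0)\le p<\max(n,0)$. Then
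\[
|y_n|\le M\,\gb_n\,\frac{|\gb_n-\gb_0|}{\gbs-\gb_0}\ .
\]
\end{lemma}

\begin{proof}
Let $W(x)=x(x-\gb_0)$ and $v=f(x)-x=bx(\gbs-x)$. By (\ref{f}),
\begin{align*}
W(f(x))-f'(x)W(x)
&=v^2+bx\bigl[(\gbs-x)(2x-\gb_0)-(\gbs-2x)(x-\gb_0)\bigr]\\
&=v^2+b(\gbs-\gb_0)x^2\ .
\end{align*}
Therefore $w_p=MW(\gb_p)/(\gbs-\gb_0)$ satisfies $w_0=0$ and, in the
stated range of $p$,
\[
w_{p+1}\ge f'(\gb_p)w_p+|\tau_p|\ .
\]
Recall that $f'(\gb_p)>0$. If $p\ge0$ and $|y_p|\le w_p$, then
\[
|y_{p+1}|\le f'(\gb_p)w_p+|\tau_p|\le w_{p+1}\ .
\]
If $p<0$ and $|y_{p+1}|\le-w_{p+1}$, then
\[
f'(\gb_p)|y_p|\le-w_{p+1}+|\tau_p|\le-f'(\gb_p)w_p\ .
\]
Induction from $0$ towards $n$ gives $|y_n|\le|w_n|$.
\end{proof}

\begin{remark}
Along the flow $\dot x=bx(\gbs-x)$, the function $W/(\gbs-\gb_0)$ solves
the equation $\dot y=b(\gbs-2x)y+bx^2$ exactly. This is how one finds
$W$. Passing to discrete time adds only the term $v^2$, which has the
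favorable sign.
\end{remark}

\section{The fixed point in the space of sequences}

\begin{theorem}\label{main}
{\bf The main theorem}

Let $\frac12\le\Omega<1$ and $\beta_0=\frac{1-\Omega}{12\,\Omega}$. For
every $\beta\in\,]0,\beta_0]$ there is an $\ep_1>0$ such that, for all
$\ep\in\,]0,\ep_1]$ and all $\omega_0\in\,]0,\Omega]$:
\begin{enumerate}
\item $\mF$ is a well defined analytic map from $B_\CC(\beta)$ to
$\cE^\CC$;
\item its image lies in $\bar B_\CC(\beta/6)$;
\item it maps $\bar B_\RR(\beta/6)$ to itself with Lipschitz constant at
most $\frac15$;
\item it has exactly one fixed point $s^\ast$ in $\bar B_\RR(\beta/6)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s\in B_\CC(\beta)$. Since $\beta\le\frac1{12}$ and $\gb_n\le1$, we
have $P_n\in D(\gb_n)$, so Theorem~\ref{step} applies at every $n$ with
$x=\gb_n$. In particular
\[
|\sigma_p|\le b|d_p|^2+B\gb_p^{41/16}\ .
\]

\step{The $d$ bound for $n<0$}
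For $p<0$ we have $|d_p|\le\beta\gb_p$. Apply Lemma~\ref{barrier} to
(\ref{md}) with $M=\beta^2+Bb^{-1}\gbs^{9/16}$. Since
$|\gb_n-\gb_0|/(\gbs-\gb_0)\le\Omega/(1-\Omega)=1/(12\beta_0)$, we get
\begin{equation}\label{b1}
\frac{|\hat d_n|}{\gb_n}\le\frac{\beta}{12}
+\frac{B}{12\beta_0b}\,\gbs^{9/16}\ .
\end{equation}

\step{The $d$ bound for $n>0$}
For $0\le p<n$ we have $|d_p|\le\beta\gb_p^{3/2}$ (recall that $d_0=0$)
and $\gb_p\le\gb_n$. The lemma applies with
$M=\beta^2\gb_n+Bb^{-1}\gb_n^{9/16}$ and gives $|\hat d_n|\le M\gb_n$.
Hence
\begin{equation}\label{b2}
\frac{|\hat d_n|}{\gb_n^{3/2}}\le\beta^2\gbs^{1/2}+\frac Bb\,\gbs^{1/16}\ .
\end{equation}

\step{The $\mu$ bound}
By (\ref{slow}), the $k$-th term of (\ref{mmu}) is at most
$\lambda^{-k-1}(\frac32)^kB\gb_n^2$. As $\lambda\ge2^{3/2}>\frac52$,
these numbers add up to at most $B\gb_n^2$. Hence
\begin{equation}\label{b3}
\frac{|\hat\mu_n|}{\gb_n^{11/6}}\le B\gbs^{1/6}\ .
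\end{equation}

\step{The $R$ bound}
By Theorem~\ref{step} and (\ref{slow}),
\begin{equation}\label{half}
\tn{\cL_jR}{\gb_{j+1}}\le\tfrac12\,\tn{R}{\gb_j}\ ,\qquad
\tn{\xi_R(P_j)}{\gb_{j+1}}\le\tfrac32B\gb_j^{11/4}\ .
\end{equation}
The $k$-th term of (\ref{mR}) thus has $\tn{\cdot}{\gb_n}$ norm at most
$3B\,2^{-k}\gb_n^{11/4}$. Hence
\begin{equation}\label{b4}
\frac{\tn{\hat R_n}{\gb_n}}{\gb_n^{41/16}}\le3B\gbs^{3/16}\ .
\end{equation}

The right-hand sides of (\ref{b1}), (\ref{b2}), (\ref{b3}) and
(\ref{b4}) do not depend on $n$, $s$ or $\omega_0$. When $\ep\to0$, we
have $\gbs\to0$ while $b$ has a positive limit. All four are therefore
at most $\beta/6$ for small $\ep$, which proves (2).

\step{Analyticity and contraction}
Each component of $\mF$ is a finite or uniformly convergent sum of
analytic maps, so it is analytic on $B_\CC(\beta)$. By (2) and Cauchy's
inequality, its Taylor term of degree $j$ at $s$, evaluated on
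$u\in\cE^\CC$, has weighted norm at most
\[
\frac\beta6\left(\frac{\|u\|}{\beta-\|s\|}\right)^j\ .
\]
This bound is the same for all components, so the Taylor series
converges in $\cE^\CC$, which proves (1). The case $j=1$ gives
$\|D\mF(s)\|\le\frac15$ on the convex set $\bar B_\CC(\beta/6)$. Since
$\mF$ sends real sequences to real sequences, (3) follows. Banach's
fixed point theorem gives (4).
\end{proof}

\begin{corollary}\label{orbit}
After decreasing $\ep_1$ if necessary, independently of $\omega_0$, the
following holds.
\begin{enumerate}
\item The sequence $s^\ast$ is the only element of $\bar B_\RR(\beta/6)$
for which $(P_n)_{n\in\ZZ}$ is an orbit of $T$. This orbit has
$g_0=\omega_0\gbs$.
\item It tends to $(0,0,0)$ as $n\to-\infty$.
\item The map $T$ has exactly one real fixed point $P_\ast$ in
$D(\gbs)$, and the orbit tends to $P_\ast$ as $n\to+\infty$. This point
is the BMS infrared fixed point.
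\end{enumerate}
\end{corollary}

\begin{proof}
\step{Orbits are fixed points of $\mF$}
For $s$ in the ball, the series (\ref{mmu}) and (\ref{mR}) satisfy
\[
\hat\mu_{n+1}=\lambda\hat\mu_n+\xi_\mu(P_n)\ ,\qquad
\hat R_{n+1}=\cL_n\hat R_n+\xi_R(P_n)\ .
\]
Also $f(\gb_n+d_n)=\gb_{n+1}+f'(\gb_n)d_n-bd_n^2$. So $\mF(s)=s$ implies
$P_{n+1}=T(P_n)$ for all $n$. Conversely, for an orbit, $d$ solves
(\ref{md}) and hence equals $\hat d$. The bounded sequences
$\mu-\hat\mu$ and $R-\hat R$ solve the homogeneous recursions, so that
by (\ref{half})
\begin{align*}
|\mu_n-\hat\mu_n|&=\lambda^{-k}|\mu_{n+k}-\hat\mu_{n+k}|\ ,\\
\tn{R_n-\hat R_n}{\gb_n}&\le2^{-k}\tn{R_{n-k}-\hat R_{n-k}}{\gb_{n-k}}\ .
\end{align*}
Letting $k\to\infty$ gives $\mF(s)=s$, and (1) is proved.

\step{The ultraviolet limit}
As $n\to-\infty$ we have $\gb_n\to0$, so $d_n\to0$ and $\mu_n\to0$. By
(\ref{norms}),
$\tn{R_n}{\gbs}\le(\gbs/\gb_n)^2\,\gb_n^{41/16}\to0$ as well.

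\step{The infrared limit}
Let $S$ be the set of $s\in\bar B_\RR(\beta/6)$ for which $P_n$ has a
limit $\ell(s)$ as $n\to+\infty$. For $n\ge0$ the calibrators stay in
$[\gb_0,\gbs]$. By (\ref{norms}), convergence in $\cE^\RR$ therefore
implies convergence of the $P_n$ uniformly in $n\ge0$. Hence $S$ is
closed and $\ell$ is continuous. Passing to the limit in the
inequalities which define the ball shows that $\ell(s)\in D(\gbs)$.

Take $s\in S$ with $\ell(s)=P=(g,\mu,R)$. For $n>0$,
\[
\hat d_n=\sum_{k=1}^nf'(\gb_{n-1})\cdots f'(\gb_{n-k+1})\,\sigma_{n-k}\ .
\]
In this sum, and in (\ref{mmu}) and (\ref{mR}), the $k$-th term
converges as $n\to+\infty$, because the maps of Theorem~\ref{step} are
continuous at $P$. The terms are dominated by a geometric sequence in
$k$, uniformly in $n>0$. For $\hat\mu$ and $\hat R$ this was shown
above. For $\hat d$ it holds because $f'(\gb_j)\le1-\theta/2$ for all
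but finitely many $j\ge0$. By dominated convergence, $\mF(s)\in S$ and
$\ell(\mF(s))=N(P)$, where
\[
N(P)=\left(\gbs+\frac{\xi_g(P)-b(g-\gbs)^2}{\theta},\ \
-\frac{\xi_\mu(P)}{\lambda-1},\ \
(1-\cL^{(g,\mu)})^{-1}\xi_R(P)\right).
\]
By (\ref{T}) and (\ref{f}), the equations $N(P)=P$ and $T(P)=P$ are
equivalent. The closed set $S$ contains $0$ and is stable under $\mF$,
so it contains $s^\ast=\lim_k\mF^k(0)$. Thus the orbit converges to
$P_\ast=\ell(s^\ast)$, and $P_\ast$ is a fixed point of $T$.

\step{Identification of the limit}
Let $P=(g,\mu,R)$ be any real fixed point of $T$ in $D(\gbs)$. The first
fixed point equation reads $bg(g-\gbs)=\xi_g(P)$, and $g>\gbs/2$.
Together with the other two equations, this gives
\[
|g-\gbs|\le\frac{2B}{b}\,\gbs^{25/16}\ ,\qquad|\mu|\le B\gbs^2\ ,\qquad
\tn{R}{\gbs}\le\tfrac32B\gbs^{11/4}\ .
\]
These exponents exceed $\frac32$, $\frac{11}6$ and $\frac{41}{16}$
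respectively. We decrease $\ep_1$ so that the three bounds are at most
$\frac\beta{12}$ times the corresponding powers of $\gbs$. For $n_0$
large, the sequence $s$ equal to $(g-\gbs,\mu,R)$ for $n\ge n_0$ and to
$0$ for $n<n_0$ then lies in $S$, with $\ell(s)=P$. Since $N(P)=P$, we
have $\ell(\mF^k(s))=P$ for all $k$. Letting $k\to\infty$ gives
$P_\ast=P$.

Finally, the fixed point of~\cite[Section 6]{BMS} is constructed in the
domain \cite[(5.1)--(5.3)]{BMS}, where $g-\gbs=O(\ep^{3/2})$,
$\mu=O(\ep^{2-1/64})$ and $\tn{R}{\gbs}=O(\ep^{11/4-1/64})$. For small
$\ep$ it belongs to $D(\gbs)$, so it equals $P_\ast$.
\end{proof}

\section{Questions for future work}

\noindent{\bf 1)}
For a fixed small $\ep$, Corollary~\ref{orbit} gives a point
$(g_0,\mu_0,R_0)$ on a complete trajectory above every
$g_0\in\,]0,\Omega\gbs]$. Our threshold for $\ep$ deteriorates as
$\Omega\to1$. The construction of the whole invariant curve, and the
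study of its regularity, both proposed in~\cite[Section 9]{A}, are not
carried out here.

\medskip
\noindent{\bf 2)}
The proof uses the RG map only through its form (\ref{T}), the
comparison (\ref{norms}) and Theorem~\ref{step}. It would be of interest
to establish these three properties for other models, and to find a
shorter proof of Theorem~\ref{step} itself.

\end{document}
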